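\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fthm}{Theorem}
\renewcommand{\thefthm}{\Alph{fthm}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\kk}{\Bbbk}\newcommand{\m}{\mathbf m}\newcommand{\n}{\mathbf n}
\newcommand{\G}{\mathsf G}\newcommand{\sH}{\mathsf H}\newcommand{\sV}{\mathsf V}\newcommand{\sL}{\mathsf L}
\newcommand{\cA}{\mathcal A}\newcommand{\cT}{\mathcal T}\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}\newcommand{\fS}{\mathfrak S}
\newcommand{\ch}{\operatorname{ch}}\newcommand{\GL}{\mathrm{GL}}\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\IC}{\mathsf{IC}}\newcommand{\Res}{\operatorname{Res}}\newcommand{\Hom}{\operatorname{Hom}}

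\title{On the modular characters of imaginary simple modules of KLR algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We attach a connected reductive group to each Ext-orthogonal family of simple modules of a symmetric Khovanov-Lauda-Rouquier algebra in a quantum unipotent subgroup. For almost all primes $p$, its restricted simple characters compute characters of simple KLR modules in characteristic $p$. Every imaginary member of such a family yields a non-trivial decomposition number at every prime.
\end{abstract}

\section*{Introduction}

Kato \cite{Kat} proved that the Saito reflection functors of the symmetric Khovanov-Lauda-Rouquier (KLR) algebras are monoidal in characteristic zero, and pointed to the case of positive characteristic. These functors now exist in general \cite{KKOP,Mur25}. The simple modules on which they act depend on the characteristic, however. The cluster monomials survive reduction modulo $p$ \cite{KKKO18,McN}, while Williamson \cite{Wil} found a simple module of type $\mathsf A_5$ that does not survive reduction modulo $2$. His example lies in the square of Leclerc's counterexample \cite{Lec} to the multiplicativity conjecture of Berenstein and Zelevinsky \cite{BZ}.

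We show here that both phenomena come from a reductive group, and we use this group to compute modular characters. Let $\mathfrak g$ be a symmetric Kac-Moody algebra, and let $\{G^{up}(b)\}_{b\in B(\infty)}$ be the dual canonical basis of the positive half of its quantum group, with parameter $t$. Each $b\in B(\infty)$ comes with:
\begin{itemize}
\item a simple KLR module $L_b^\kk$ over every field $\kk$, where $L_b:=L_b^\C$ has the class $G^{up}(b)$ and the induction $\star$ gives the product;
\item a string datum $\gamma(b)$, and elements $b^{[n]}$ with $\gamma(b^{[n]})=n\gamma(b)$;
\item an irreducible component $Z_b$ of Lusztig's variety of nilpotent modules over the preprojective algebra.
\end{itemize}
One calls $b$ real if $L_b\star L_b$ is simple, and imaginary otherwise. Let $\mathrm{ext}(b,b')$ be the minimum of $\dim\mathrm{Ext}^1$ on $Z_b\times Z_{b'}$. We call $\mathfrak b=(b_1,\dots,b_r)$ a \emph{tame family} if $\mathrm{ext}(b_j,b_k)=0$ for all $j,k$ (including $j=k$), and the $G^{up}(b_j)$ lie in a common quantum unipotent subgroup. The last condition is automatic in finite type. The components $Z_{b_j}$ need not contain a rigid module.

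\begin{fthm}[Theorems \ref{zero} + \ref{large} + \ref{all}]\label{main}
Let $\mathfrak b$ be a tame family. There are a connected reductive group $\G$ and irreducible representations $\sV(\la_1),\dots,\sV(\la_r)$ with the following properties. Let $\Xi_{\mathfrak b}$ be the set of highest weights occurring in their tensor products.
\begin{enumerate}
\item There is a faithful monoidal functor $\sV(\la)\mapsto L_{b(\la)}$ $(\la\in\Xi_{\mathfrak b})$, where $b(\la_j)=b_j$ and $\gamma(b(\la))$ is linear in $\la$. It induces a ring homomorphism $\Theta$ on the representation ring of $\G$ with $\Theta(\ch\sV(\la))=\ch L_{b(\la)}$.
\item For all but finitely many primes $p$, the following holds over an algebraically closed field $\kk$ of characteristic $p$. Let $\sL(\la)$ be the simple $\G_\kk$-module of highest weight $\la$. Then
$$\ch L^\kk_{b(\la)}=\Theta(\ch\sL(\la))\quad\text{for every $p$-restricted }\la\in\Xi_{\mathfrak b}.$$
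For all $\la,\mu\in\Xi_{\mathfrak b}$, the decomposition numbers satisfy $[L_{b(\la)}:L^\kk_{b(\mu)}]\ge[\sV(\la):\sL(\mu)]$.
\item Let $p$ be any prime, and let $b$ belong to $\mathfrak b$. Then $b$ is real if and only if every $L_{b^{[n]}}$ stays simple modulo $p$. It suffices to test $n=1$ and $n=p$ $(n=1$ and $n=8$ if $p=2)$.
\end{enumerate}
\end{fthm}

The excluded primes in 2) depend only on $\mathfrak b$, whereas the weights covered grow with $p$. For large $p$, Lusztig's character formula (see \cite{AJS}) therefore expresses these simple KLR characters through the Kazhdan-Lusztig polynomials of the affine Weyl group attached to $\G$. We do not obtain the equality in 2) for non-restricted weights or at the excluded primes (see Remark \ref{open}), and we say nothing about elements with $\mathrm{ext}(b,b)\ne0$.

Gei\ss, Leclerc and Schr\"oer \cite{GLS} showed that the dual semicanonical basis is multiplicative on Ext-orthogonal components, and 1) is the counterpart for the dual canonical basis. Related conjectures in type $\mathsf A$ are in \cite{LM}. The closest precedent for 2) is the imaginary Schur-Weyl duality of Kleshchev and Muth \cite{KM} (see also \cite{Mur26}), which relates particular modules in affine types to Schur algebras. Our R-matrices are those of \cite{KKK,KKKO}, and our fiber functor is built by the method of Deligne \cite{Del} and Bezrukavnikov \cite{Bez}.

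\section{Conventions and recollections}\label{conv}

Simple KLR modules are absolutely simple over the prime field \cite{KL}. We may thus assume that $\kk$ is uncountable and algebraically closed. Sequences of integers are ordered lexicographically. A valuation $\gamma$ satisfies $\gamma(xy)=\gamma(x)+\gamma(y)$ and $\gamma(x+y)\le\max(\gamma(x),\gamma(y))$.

Suppose that $\kk$ has characteristic $0$ or $p>N$. We use two facts about $\GL_N$ \cite{dCP,Don,Jan}.
\begin{itemize}
\item[(T1)] The polynomial tilting modules are the summands of sums of tensor powers of $\kk^N$, and they are determined by their characters. The algebra $\mathrm{End}_{\GL_N}((\kk^N)^{\otimes n})$ is the quotient of $\kk\fS_n$ by the ideal generated by the alternator on $N+1$ letters (by zero if $n\le N$).
\item[(T2)] In characteristic $p$, let $\mathrm{St}_s$ be the Weyl module of highest weight $(p^s-1)(N-1,\dots,1,0)$. It is tilting. For a finite-dimensional module $M$ and $s\gg0$, the module $M\otimes\mathrm{St}_s$ has a Weyl filtration, so $\mathrm{Ext}^1(M\otimes\mathrm{St}_s,T)=0$ for every tilting module $T$.
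\end{itemize}

\section{Quivers and pure products}

Let $(I,\Omega)$ be a finite quiver without loops whose graph is the Dynkin diagram of $\mathfrak g$. Let $h_{ij}$ be the number of arrows $i\to j$, and put $a_{ij}:=h_{ij}+h_{ji}$. For $\beta=\sum\beta_i\alpha_i$, let $R_\beta$ be the KLR algebra over $\Z$ with generators $e(\m),z_k,\tau_k$ and the relations of \cite[\S2]{Kat}. Its parameters are
$$Q_{ij}(u,v)=(-1)^{h_{ij}}(u-v)^{a_{ij}}\quad(i\ne j),\qquad Q_{ii}=0.$$
We have $\deg z_k=2$. The degree of $\tau_ke(\m)$ is $-2$ if $m_k=m_{k+1}$, and $a_{m_km_{k+1}}$ otherwise. We grade $L_b^\kk$ so that it is self-dual.

The character $\ch M=\sum_\m(\dim e(\m)M)\,\m$ lies in the ring $\mathrm{Sh}$ of words with the shuffle product, and $\ch(M\star N)=\ch M\cdot\ch N$. Fix a sequence $i_1,i_2,\dots$ in which every vertex occurs infinitely often. For a finitely supported sequence $a$ in $\Z_{\ge0}$, put $\m(a):=i_1^{a_1}i_2^{a_2}\cdots$. Let $\gamma(\m)$ be the largest $a$ with $\m(a)=\m$. For a nonzero element of $\mathrm{Sh}$, or a nonzero module, let $\gamma$ be the maximum of $\gamma(\m)$ over the words that occur.

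\begin{lem}\label{val}
The function $\gamma$ is a valuation on $\mathrm{Sh}$. Let $\gamma(M)=a$ and $\gamma(N)=a'$. A shuffle of a word of $M$ with a word of $N$ equals $\m(a+a')$ exactly when it is obtained from $\m(a)$ and $\m(a')$ by shuffling $i_k^{a_k}$ with $i_k^{a'_k}$ for each $k$.
\end{lem}

\begin{proof}
Suppose that a shuffle of $\m$ and $\m'$ equals $\m(c)$. Counting the letters of each block by their origin gives $c=c'+c''$ with $\m(c')=\m$ and $\m(c'')=\m'$. Hence $c\le\gamma(\m)+\gamma(\m')$, with equality exactly when $c'=\gamma(\m)$ and $c''=\gamma(\m')$.
\end{proof}

\begin{thm}[\cite{KL,LV,VV,Kim}]\label{known}
\begin{enumerate}
\item Over every field, $a=\gamma(L_b^\kk)$ is the string datum $\gamma(b)$, and it determines $b$. The space $e(\m(a))L_b^\kk$ is the simple module over $\boxtimes_kR_{a_k\alpha_{i_k}}$, of graded dimension $\prod_k[a_k]!$.
\item Let $\IC(b)$ be Lusztig's simple perverse sheaf on the representation space $E_V$, equivariant under $G_V=\prod\GL(V_i)$. The algebra $R_\beta\otimes\C$ is graded Morita equivalent to the equivariant Ext algebra of $\bigoplus_b\IC(b)$, and $L_b$ has the class $G^{up}(b)$.
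\item A quantum unipotent subgroup is a subalgebra spanned by elements $G^{up}(b)$ whose labels lie in a Demazure crystal. So, if $i_1,\dots,i_\ell$ is a suitable reduced word, these $b$ satisfy $\gamma(b)\in\Z_{\ge0}^\ell$.
\end{enumerate}
\end{thm}

We fix a tame family $\mathfrak b$ and choose $i_1,\dots,i_\ell$ as in 3). The composition factor of a module with the largest $\gamma$ is called its \emph{top}. By Lemma \ref{val} and 1), the top of a product of simple modules has multiplicity one. Likewise, the top of a reduction of $L_b$ is $L_b^\kk$, with multiplicity one.

A graded module over $\C$ is \emph{pure} if all its composition factors have the form $L_b\langle m\rangle$ with the same $m$. The Ext algebra in 2) is non-negatively graded with semisimple degree zero part. Hence pure modules are semisimple.

\begin{thm}\label{pure}
Let $b'_1,\dots,b'_n\in B(\infty)$ satisfy $\mathrm{ext}(b'_j,b'_k)=0$ for $j\ne k$. Then $L_{b'_1}\star\cdots\star L_{b'_n}$ is pure.
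\end{thm}

\begin{proof}
Write $V=\bigoplus V(j)$ according to the weights of the $b'_j$. Let $\mathbb G_m\subset G_V$ act on the $V(j)$ with distinct weights. Let $E^0\stackrel{i}{\hookrightarrow}E^+\stackrel{\iota}{\hookrightarrow}E_V$ be the fixed and the attracting subspaces. For a suitable order of the weights, Lusztig's restriction functor is $\Res=i^!\iota^*$ up to shift. The complex $\Res\IC(b)$ is semisimple \cite{Lus}. The coefficient of $G^{up}(b)$ in $\prod G^{up}(b'_j)$ records the graded multiplicity in it of $A:=\boxtimes_j\IC(b'_j)$, up to a shift independent of $b$. We must show that this multiplicity sits in a single degree independent of $b$.

Let $\Lambda_V\subset T^*E_V$ be the nilpotent variety. It contains the singular support of every $\IC(b)$ \cite[\S13]{Lus}. The singular support of $A$ contains $Z^0:=\prod Z_{b'_j}$ \cite[\S6]{KSa}. By our hypothesis and \cite{CBS}, the closure of $G_VZ^0$ is an irreducible component of $\Lambda_V$. This component is the closure of $T_Y^*E_V$ for a smooth $G_V$-stable subvariety $Y$. Its points near which $\Lambda_V=T^*_YE_V$ form a dense open $G_V$-stable subset, so they include a general point $(x,\xi)$ of $Z^0$. Put $Y^0:=Y\cap E^0$. Taking $\mathbb G_m$-fixed points gives
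$$\textstyle\prod\Lambda_{V(j)}=Z^0=T^*_{Y^0}E^0\quad\text{near }(x,\xi).$$
Choose a polynomial $f_0$ on $E^0$ with $f_0(x)=0$ and $df_0(x)=\xi$, such that $x$ is a non-degenerate critical point of $f_0|_{Y^0}$. Let $f$ be its pullback along the $\mathbb G_m$-invariant linear projection $E_V\to E^0$.

By \cite[Proposition 6.6.1 and Theorem 10.3.12]{KS}, the sheaf $\IC(b)$ is isomorphic to $\C_Y^{\oplus d}[\dim Y]$, for some $d\ge0$, in the microlocal category at $(x,\xi)$. The vanishing cycle functor $\phi_f$ is computed by $R\Gamma_{\{\mathrm{Re}f\ge0\}}(-)|_{f=0}$, which kills near $x$ every complex whose singular support avoids $(x,\xi)$. So these two sheaves have isomorphic vanishing cycles near $x$.

The functor $i^!\iota^*$ is local. On $\mathbb G_m$-equivariant complexes it commutes with the vanishing cycles of invariant functions \cite{Ric,Des}. Therefore
$$(\phi_{f_0}\Res\IC(b))_x\cong(\phi_{f_0}\Res\C_Y[\dim Y])_x^{\oplus d}.$$
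Near $x$ the variety $Y\cap E^+$ is smooth, so $\Res\C_Y$ is a shift of $\C_{Y^0}$. The right hand side thus sits in a single degree independent of $b$. Finally $(\phi_{f_0}A)_x\ne0$, because $Z^0$ lies in the singular support of $A$. The claim follows.
\end{proof}

\section{R-matrices and exterior powers}\label{Rmat}

We recall the R-matrices from \cite[\S1]{KKK} and \cite[\S1]{KKKO}. Put $\varphi_ke(\m):=(\tau_k(z_k-z_{k+1})+1)e(\m)$ if $m_k=m_{k+1}$, and $\varphi_ke(\m):=\tau_ke(\m)$ otherwise. These elements satisfy the braid relations, and
\begin{equation}\label{phi}
\varphi_wz_k=z_{w(k)}\varphi_w,\qquad\varphi_k^2e(\m)=(Q_{m_km_{k+1}}(z_k,z_{k+1})+\delta_{m_km_{k+1}})e(\m).
\end{equation}
Let $M_x$ be $M[x]$ with each $z_k$ acting as $z_k+x$. The rule $u\boxtimes v\mapsto\varphi_w(v\boxtimes u)$, where $w$ exchanges the two groups of strands, defines a homomorphism $\mathsf R_{M,N}:M_x\star N_y\to N_y\star M_x$. It is natural and satisfies the hexagon identities. On the generators, its coefficients are polynomials in $x-y$.

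Let $s(M,N)$ be the order of $\mathsf R_{M,N}$ along $x=y$. Let $\mathsf r_{M,N}\ne0$ be the value of $(x-y)^{-s(M,N)}\mathsf R_{M,N}$ at $x=y=0$. For simple modules of weights $\beta,\beta'$, put $A(\beta,\beta'):=\sum a_{ij}\beta_i\beta'_j$. Then
\begin{equation}\label{unit}
\deg\mathsf r_{M,N}=A(\beta,\beta')-2s(M,N),\qquad\mathsf R_{N,M}\mathsf R_{M,N}=\pm(x-y)^{A(\beta,\beta')}.
\end{equation}
The second formula follows from (\ref{phi}), since central elements of positive degree kill simple modules.

\begin{thm}[{\cite[Theorem 3.2]{KKKO}}]\label{real}
Over any field, let $M\ne0$ be such that $\mathsf r_{M,M}$ is a scalar. Then $M$ is simple, and the image of $\mathsf r_{M,N}$ is simple for every simple $N$.
\end{thm}

For a word $\m$, put $\pi(\m):=\sum_{k<l}h_{m_lm_k}$. Call $\deg v+\pi(\m)\bmod2$ the \emph{parity} of a homogeneous vector $v=e(\m)v$. The generators of $R_\beta$ preserve parity, since exchanging adjacent letters $i\ne j$ changes $\pi$ by $a_{ij}$ modulo $2$. So every graded simple module has a single parity, and so does every product of such modules.

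\begin{prop}\label{sign}
Let $S=L_b$ have weight $\beta$ and parity $\epsilon$. Suppose that $2s(S,S)=A(\beta,\beta)$. Then $\mathsf r_{S,S}$ acts on the top of $S\star S$ by $(-1)^{\epsilon+\sum_i\binom{\beta_i}2}$.
\end{prop}

\begin{proof}
Put $a:=\gamma(b)$. Let $v\in e(\m(a))S$ be a nonzero vector of maximal degree. It is killed by all $z_k$, and its degree is $\sum\binom{a_k}2$. Let $\sigma$ be the shuffle that takes the blocks $(1,2,\dots,1',2',\dots)$ of $\m(a)\m(a)$ to the order $(1,1',2,2',\dots)$. It has $e:=\sum_{k<l,\,i_k=i_l}a_ka_l$ crossings of equal letters. Put $v_{x,y}:=\tau_\sigma(v\boxtimes v)\in S_x\star S_y$. We claim that
\begin{equation}\label{lead}
\varphi_\sigma(v\boxtimes v)=(x-y)^ev_{x,y}.
\end{equation}
Indeed, the difference lies in the span of the $\tau_{\sigma'}(S_x\boxtimes S_y)$ for shorter shuffles $\sigma'$. By Lemma \ref{val}, this span has no vector with the word $\m(2a)$. In particular, each $z_k$ acts on $v_{x,y}$ by $x$ or $y$.

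Let $w$ exchange the two halves. We have $\sigma w=u\sigma$, where $u$ exchanges the blocks $k$ and $k'$ for every $k$, and the lengths of $u$ and $\sigma$ add up. In $\varphi_\sigma\varphi_w(v\boxtimes v)\in S_y\star S_x$, the double crossings are those between the $k$-th block of $S_y$ and the $l$-th block of $S_x$ with $k<l$. So (\ref{phi}) gives
$$\mathsf R_{S,S}(\varphi_\sigma(v\boxtimes v))=\prod_{k<l,\ i_k\ne i_l}Q_{i_li_k}(x,y)^{a_ka_l}\cdot\varphi_u\varphi_\sigma(v\boxtimes v).$$
Applying (\ref{lead}) on both sides, we get
$$\mathsf R_{S,S}(v_{x,y})=(-1)^{e+\pi(\m(a))}(x-y)^{A(\beta,\beta)/2}\varphi_uv_{y,x}.$$
The vector $v_{0,0}\ne0$ is killed by all $z_k$, and $u$ crosses only equal letters. Hence $\varphi_uv_{0,0}=v_{0,0}$, and the scalar we want is $(-1)^{e+\pi(\m(a))}$. It remains to note that $\epsilon\equiv\pi(\m(a))+\sum\binom{a_k}2$ and $e+\sum\binom{a_k}2=\sum\binom{\beta_i}2$.
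\end{proof}

Put $L_j:=L_{b_j}$ and $s_{jk}:=s(L_j,L_k)$. By Theorem \ref{pure}, all products of the $L_j$ are pure. The degrees of the nonzero maps $\mathsf r_{L_j,L_k}$ and $\mathsf r_{L_k,L_j}$ therefore add up to zero. By (\ref{unit}), these two maps are mutually inverse up to sign. Choose a graded $\Z$-form of each $L_j$. The maps preserve the resulting lattices, since $x-y$ is monic. We also write $L_j$ for the base change of this form to $\kk$.

For $\n\in\Z_{\ge0}^r$, consider the products in which each $L_j$ occurs $n_j$ times. Let $\cA_\kk(\n)$ be the category of ungraded modules over $\kk$ that are subquotients of finite sums of these products. Then $\cA_\kk:=\bigoplus_\n\cA_\kk(\n)$ is abelian, and $\star$ is an exact product on it, which we also denote by $\otimes$.

Let $M\in\cA_\kk(\n)$ and $N\in\cA_\kk(\n')$. The map $\mathsf R_{M,N}$ is divisible by $(x-y)^{\sum n_jn'_ks_{jk}}$: this holds for products by the hexagon identities, and it passes to subquotients. Given signs $\kappa_{jk}$, we set
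$$c_{M,N}:=\prod_{j,k}\bigl(\kappa_{jk}(x-y)^{-s_{jk}}\bigr)^{n_jn'_k}\,\mathsf R_{M,N}\Big|_{x=y=0}.$$
By Proposition \ref{sign}, we can choose $\kappa_{jj}$ so that $c$ acts by $1$ on the top of $L_j\star L_j$ over $\C$. Then $c_{L_j,L_j}^2=1$. We choose the other signs so that $c_{L_k,L_j}c_{L_j,L_k}=1$. The maps $c$ are natural and satisfy the hexagon identities. So $\cA_\kk$ is a symmetric monoidal category for every $\kk$, and $c_{M,N}=\pm\mathsf r_{M,N}$.

\begin{lem}\label{even}
Let $M\ne0$ be a summand of $L_j^{\otimes n}$ in $\cA_\C$. For $k\gg0$, either $\wedge^kM=0$ or $\gamma(\wedge^kM)<k\gamma(M)$.
\end{lem}

\begin{proof}
By purity, all self-dual simple constituents $S$ of $L_j^{\otimes n}$ have the same parity. By Proposition \ref{sign}, the scalar by which $c_{S,S}$ acts on the top of $S\otimes S$ does not depend on $S$. For the top $S$ of $L_j^{\otimes n}$ this scalar is $1$, because $\fS_{2n}$ acts trivially on the top of $L_j^{\otimes2n}$. Hence $\fS_k$ acts trivially on the top of $S^{\otimes k}$ for every $S$.

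Now let $S$ be the top of $M$, and let $U$ be its multiplicity space. The top of $M^{\otimes k}$ has the multiplicity space $U^{\otimes k}$, on which $\fS_k$ permutes the factors. So it does not occur in $\wedge^kM$ once $k>\dim U$.
\end{proof}

\begin{thm}\label{finite}
In $\cA_\C$ we have $\wedge^nL_j=0$ for $n\gg0$.
\end{thm}

\begin{proof}
Write $\wedge^n$ for $\wedge^nL_j$, and suppose that it never vanishes. Put $g_n:=\gamma(\wedge^n)\in\Z_{\ge0}^\ell$. Since $\wedge^{n+1}\otimes\wedge^{n-1}$ is a summand of $\wedge^n\otimes\wedge^n$, the differences $g_n-g_{n-1}$ decrease weakly. Their first coordinate cannot become negative, since $g_n\in\Z^\ell_{\ge0}$. So it is eventually constant, and the same argument then applies to each later coordinate. Thus there are $m\ge0$ and $d\in\Z^\ell$ with
\begin{equation}\label{conc}
g_n\le g_m+(n-m)d,\quad\text{with equality exactly when }n\ge m.
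\end{equation}

For $k\ge1$, the product $\wedge^{m+k}\otimes(\wedge^m)^{\otimes(k-1)}$ has $\gamma=kg_{m+1}$. It is a sum of Schur functors $\mathbb S_\nu(L_j)$, where $\nu$ has at most $k$ columns and the first column has length at least $m+k$. One of them is $\nu_0$, with columns $(m+k,m,\dots,m)$. For every other $\nu$, the $k$-th column is shorter than $m$. As $\mathbb S_\nu$ is a summand of the product of the exterior powers given by its columns, (\ref{conc}) shows that its constituents have $\gamma<kg_{m+1}$. Hence $\gamma(\mathbb S_{\nu_0}(L_j))=kg_{m+1}$.

On the other hand, $\mathbb S_{\nu_0}$ is a summand of the functor $\wedge^k\wedge^{m+1}$. A highest weight vector is the wedge of the $k$ vectors $e_1\wedge\dots\wedge e_m\wedge e_l$ with $m<l\le m+k$. This contradicts Lemma \ref{even} for $M=\wedge^{m+1}$.
\end{proof}

\section{The Tannakian group}

Put $X:=\bigoplus_jL_j$. By Theorem \ref{finite}, there is a largest $N$ with $\wedge^NX\ne0$ over $\C$. In this section $\kk$ is $\C$, or has characteristic $p>N+1$.

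The alternator kills the $\Z$-form of $X^{\otimes(N+1)}$. By (T1), we get a symmetric monoidal functor $F$ from the polynomial tilting modules of $\GL_N$ to $\cA_\kk$, with $F(\kk^N)=X$. For $n\le N$, the object $\wedge^nX$ is defined over $\Z[1/N!]$, so its character does not depend on $\kk$.

The object $D:=\wedge^NX=F(\det)$ is the product of the highest nonzero exterior powers of the $L_j$, and $c_{D,D}=1$. By Theorem \ref{real}, the functor $D\otimes-$ sends simple objects to simple objects. Let $\cT_\kk$ be the direct limit of $\cA_\kk$ under this functor. Since $c_{D,D}=1$, it is a symmetric monoidal category in which $D$ is invertible. It is abelian of finite length, with an exact product. Its simple objects are the $D^{-m}\otimes S$ with $S\in\cA_\kk$ simple, and their endomorphisms are scalars.

For $S\in\cA_\kk(\n)$, put $\hat\gamma(S):=(\n,\gamma(S))$. This extends to a valuation on $K_0(\cT_\kk)$ which separates the simple objects. In particular, $K_0(\cT_\kk)$ is a domain, embedded by the character and the multidegree in the ring $\mathrm{Frac}(\mathrm{Sh})[\Z^r]$. The latter ring does not depend on $\kk$.

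\begin{thm}\label{tann}
There is a closed subgroup scheme $\sH_\kk\subset\GL_N$ and a symmetric monoidal equivalence $\cT_\kk\cong\Rep\sH_\kk$ which sends $X$ to $\kk^N$.
\end{thm}

\begin{proof}
We imitate the coordinate ring of $\GL_N$ in $\mathrm{Ind}\,\cT_\kk$. Let $\delta:D\to\mathrm{Sym}^N(X^{\oplus N})$ be the determinant, and let
$$B:=\varinjlim_m\,\mathrm{Sym}(X^{\oplus N})\otimes D^{-m},$$
with transition maps given by $\delta$. This is a commutative algebra. Cramer's rule involves only the symmetric powers of degree at most $N$, which are tilting. So $F$ transports it, and $X\otimes B\cong B^{\oplus N}$ as $B$-modules. Also $D\otimes B\cong B$.

We show that $B\ne0$, which means that $\delta^m\ne0$ for all $m$. Put $E:=((\kk^N)^{\oplus N})^{\otimes Nm}$. Its symmetric quotient is the cokernel of the map $g:E^{\oplus(Nm-1)}\to E$ with components $1-(k,k+1)$. The $m$-th power of the determinant lifts to a map $f:\det^m\to E$, and $\delta^m$ is the composite of $F(f)$ with the projection onto $\operatorname{coker}F(g)$. The map $\det^m\to\operatorname{coker}g$ is injective. Over $\C$ it splits, and we put $T:=\C$. In characteristic $p$ it splits after tensoring with $T:=\mathrm{St}_s$ for $s\gg0$, by (T2). In both cases we obtain a map of tilting modules
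$$\rho:E\otimes T\to{\det}^m\otimes T\quad\text{with}\quad\rho(g\otimes1)=0,\quad\rho(f\otimes1)=1.$$
Applying $F$, we see that $\delta^m\ne0$ as soon as $F(T)\ne0$. This is clear over $\C$, so we may finish that case first. In characteristic $p$, write $\ch\mathrm{St}_s$ as a polynomial in the elementary symmetric functions. Then $\ch F(\mathrm{St}_s)$ is the same polynomial in the $\ch\wedge^nX$. So it is the character of a Schur functor of $X$ over $\C$ with at most $N$ rows, which is nonzero by the complex case.

Let $B'$ be the quotient of $B$ by a maximal ideal. It is simple as a module over itself. So $\Hom(\one,B')$ is a field of at most countable dimension over $\kk$, and hence equals $\kk$. For $M\in\cT_\kk$, the $B'$-module $M\otimes B'$ is a subquotient of a finite free module, and is therefore free. Thus $M\mapsto\Hom(\one,M\otimes B')$ is an exact, faithful, symmetric monoidal functor to finite-dimensional vector spaces. It identifies $\cT_\kk$ with the representations of an affine monoid scheme \cite[\S2]{DM}. The coordinate ring is generated by the matrix coefficients of $X$ and $D^{-1}$. So this monoid is closed in $\GL_N$, and a closed submonoid of $\GL_N$ is a subgroup.
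\end{proof}

\begin{thm}\label{zero}
The group $\G:=\sH_\C$ is connected and reductive. For a suitable choice of positive roots, there is an injective homomorphism $v$ on its weight lattice, positive on the positive roots, such that $\hat\gamma(\sV(\la))=v(\la)$ for all dominant $\la$. Moreover, Theorem \ref{main} 1) holds.
\end{thm}

\begin{proof}
The category $\cT_\C$ is semisimple by Theorem \ref{pure}, so $\G$ is reductive. The representation ring of a non-trivial finite group has zero divisors, so $\G$ is connected.

Let $\Xi$ be the weight lattice. The ring $\Z[\Xi]$ is integral over $K_0(\cT_\C)$, so $\hat\gamma$ extends to it. Put $v(\mu):=\hat\gamma(e^\mu)$, and choose the positive roots so that $v\ge0$ on them. Then $v(\la)$ is the maximum of $v$ on the weights of $\sV(\la)$, whence $\hat\gamma(\sV(\la))\le v(\la)$. Conversely, $e^\la$ is a root of the monic polynomial with coefficients $\pm[\wedge^k\sV(\la)]$, and $\hat\gamma(\wedge^k\sV(\la))\le k\hat\gamma(\sV(\la))$. This gives the opposite inequality. As $\hat\gamma$ separates the simple objects, $v$ is injective on the dominant weights, and hence on $\Xi$.

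Finally, $\cA_\C\to\cT_\C$ is fully faithful, since $\cA_\C$ is semisimple and distinct simple objects stay simple and distinct. Let $\sV(\la_j)$ be the image of $L_j$. Then $\cA_\C$ is the category of sums of the $\sV(\la)$ with $\la\in\Xi_{\mathfrak b}$. Forgetting the multidegree gives the required functor, and the homomorphism $\Theta$ with values in $\mathrm{Frac}(\mathrm{Sh})$.
\end{proof}

\begin{rem}
Leclerc's element $b$ of type $\mathsf A_5$ satisfies $\mathrm{ext}(b,b)=0$ \cite{GS,GLS}. The square of $L_b$ has two constituents, $L_{b^{[2]}}$ and a real one \cite{Lec}. So $\wedge^2L_b$ is a character of $\G$, and $\G=\GL_2$ with $L_{b^{[n]}}=\mathrm{Sym}^nL_b$.
\end{rem}

\section{Reduction modulo $p$}

Let $\G_\kk$ be the reductive group over $\kk$ with the root datum of $\G$. Its representation ring is that of $\G$.

\begin{thm}\label{large}
For all but finitely many $p$, the group scheme $\sH_\kk$ is a closed subgroup of $\G_\kk$ which contains a maximal torus and has the same Lie algebra as $\G_\kk$. Moreover, Theorem \ref{main} 2) holds.
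\end{thm}

\begin{proof}
\emph{Step 1: the embedding.} After conjugation, $\G\subset\GL_N$ comes from a split reductive closed subgroup over $\Z[1/n]$. We enlarge $n$ finitely many times below. By a tensor module we mean a finite sum of modules $(\Q^N)^{\otimes a}\otimes\det^{-m}$. Every finite-dimensional representation of $\GL_N$ over $\Q$ is a summand of one.

Choose finitely many irreducible representations $\sV(\nu)$ that generate the representation ring of $\G$ and include the simple ideals of $\mathrm{Lie}\,\G$. Each $\sV(\nu)$ is the image of a $\G$-invariant idempotent $e_\nu$ on a tensor module. The variety $\GL_N/\G$ is affine. So there is a vector $\xi$ in a tensor module $E$ whose stabilizer is $\G$ and whose orbit is closed. We add the $e_\nu$ to the components of $\xi$, which preserves both properties. The orbit is the zero set of an equivariant polynomial map $f:E\to E'$ to a tensor module. Write $f(\eta)=\sum_df_d(\eta^{\otimes d})$ with $f_d\in\Hom_{\GL_N}(E^{\otimes d},E')$. For $p\nmid n$, the scheme-theoretic stabilizer of $\xi$ over $\kk$ is $\G_\kk$, and $\GL_N(\kk)$ is transitive on the zeros of $f$.

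Through $F$, the objects $E,E'$ and the maps $f_d$ make sense in $\cT_\C$, and in $\cT_\kk$ for $p\nmid n$. Indeed, they are built from permutations, with coefficients in $\Z[1/n]$. The vector $\xi$ is a morphism $\one\to F(E)$ in $\cT_\C$ with $f(\xi)=0$. After multiplying by a power of $D$, it is a homomorphism between KLR modules that are defined over $\Z[1/n]$. So it is defined over a finitely generated subring $\mathcal O\subset\C$ containing $1/n$. The images of the $e_\nu$, multiplied by a power of $D$, are then KLR modules over $\mathcal O$ whose word spaces are projective. They are simple over $\C$. After inverting one element of $\mathcal O$, they are simple under every specialization.

For almost all $p$ there is a homomorphism $\mathcal O\to\kk$. It gives a morphism $\xi_\kk:\one\to F(E)$ in $\cT_\kk$ with $f(\xi_\kk)=0$. By Theorem \ref{tann}, this is an $\sH_\kk$-fixed vector in the orbit of $\xi$. After conjugation it equals $\xi$, and $\sH_\kk\subset\G_\kk$.

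Let $\Phi:\Rep\G_\kk\to\cT_\kk$ be the restriction. It sends the reduction of $\sV(\nu)$ to the specialization of the image of $e_\nu$. This object is simple, with the same character and multidegree as over $\C$. Since the $\sV(\nu)$ generate, the composite
\begin{equation}\label{K}
K_0(\Rep\G_\kk)\stackrel{\Phi}{\longrightarrow}K_0(\cT_\kk)\subset\mathrm{Frac}(\mathrm{Sh})[\Z^r]
\end{equation}
is the embedding that we have over $\C$. In particular, it is injective.

\emph{Step 2: the size of $\sH_\kk$.} Let $\sH'$ be the reduced identity component of $\sH_\kk$. Suppose that a maximal torus of $\sH'$ is properly contained in a maximal torus of $\G_\kk$. Choose a weight $\mu\ne0$ that is trivial on the smaller torus. Put $\chi:=\prod_w(1-e^{w\mu})$, where $w$ runs over the Weyl group of $\G$. This is a nonzero virtual representation of $\G_\kk$ whose restriction to $\sH'$ is zero. The scheme $\sH_\kk/\sH'$ is finite, so induction from $\sH'$ is exact and preserves finite dimension. The tensor identity now gives $\Phi(\chi)\cdot[\mathrm{Ind}_{\sH'}^{\sH_\kk}\kk]=0$. This is impossible, because $K_0(\cT_\kk)$ is a domain and (\ref{K}) is injective.

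So $\sH_\kk$ contains a maximal torus of $\G_\kk$. For large $p$, the algebra $\mathrm{Lie}\,\G_\kk$ is the sum of its center and its simple ideals. The subalgebra $\mathrm{Lie}\,\sH_\kk$ contains the center and meets each simple ideal. By Step 1, these ideals are simple $\sH_\kk$-modules. Hence $\mathrm{Lie}\,\sH_\kk=\mathrm{Lie}\,\G_\kk$.

\emph{Step 3: the characters.} The class of $\sL(\mu)$ is that of $\sV(\mu)$ plus a combination of classes with lower highest weights. So $\hat\gamma(\Phi\sL(\mu))=v(\mu)$, by (\ref{K}) and Theorem \ref{zero}. For $\mu\in\Xi_{\mathfrak b}$, the module $L^\kk_{b(\mu)}$ occurs in the reduction of $L_{b(\mu)}$. It is thus a simple object of $\cA_\kk$ with $\hat\gamma=v(\mu)$, and therefore a composition factor of $\Phi\sL(\mu)$. This proves the inequality of decomposition numbers.

If $\mu$ is $p$-restricted, then $\sL(\mu)$ is simple over $\mathrm{Lie}\,\G_\kk$ by Curtis' theorem \cite[II.3.15]{Jan}. By Step 2, it is simple over $\sH_\kk$. So $\Phi\sL(\mu)\cong L^\kk_{b(\mu)}$, and (\ref{K}) gives its character.
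\end{proof}

\begin{rem}\label{open}
Theorem \ref{large} places $\sH_\kk$ between $\G_\kk$ and the product of its first Frobenius kernel with a maximal torus. We have not been able to prove that $\sH_\kk$ is reduced. If it is, then $\sH_\kk=\G_\kk$, and Step 3 gives the character formula and the equality of decomposition numbers for all weights in $\Xi_{\mathfrak b}$.
\end{rem}

\begin{thm}\label{all}
Theorem \ref{main} 3) holds.
\end{thm}

\begin{proof}
We may take $\mathfrak b=(b)$, with $L_b=\sV(\la)$. If $b$ is real, then $c=1$ on $L_b\otimes L_b$, and hence on all products of powers of its $\Z$-form. By Theorem \ref{real}, each $L_{b^{[n]}}=L_b^{\star n}$ is simple modulo $p$.

Let $b$ be imaginary, so that $\dim\sV(\la)>1$. Put $q:=p$ if $p$ is odd, and $q:=8$ if $p=2$. Suppose that $L_b$ and $L_{b^{[q]}}$ are both simple modulo $p$. Let $L$ be a $\Z_p$-form of $L_b$. It is unique up to scaling, so it is self-dual.

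There is a monoidal duality $(M\star M')^*\cong M'^*\star M^*$ \cite[Theorem 2.2]{LV}. It is given by the coefficient of the longest shuffle, so it also holds for lattices and with spectral parameters. The transpose of $c_{L,L}$ is $c_{L,L}$. To see this, note that over $\Q_p(x,y)$ the homomorphisms $L_x\star L_y\to L_y\star L_x$ form a line: the generalized eigenspace of the $z_k$ in the target with eigenvalues $(x,\dots,x,y,\dots,y)$ is one copy of $L_x\boxtimes L_y$. The normalized R-matrix and its transpose are both invertible over $\Q_p[x,y]$, so they differ by a constant. This constant is $1$, as one sees on the top. Therefore the transpose of $g\in\fS_q$ on the self-dual lattice $L^{\star q}$ is $w_0g^{-1}w_0$, where $w_0$ is the longest element.

Among the simple roots $\alpha$ of $\G$ with $\langle\la,\alpha^\vee\rangle>0$, take the one with the least $v(\alpha)$. Then $b':=b(q\la-\alpha)$ has the largest $\gamma$ among the constituents of $L_b^{\star q}$ other than $L_{b^{[q]}}$. The weight space of $q\la-\alpha$ in $\sV(\la)^{\otimes q}$ is the permutation representation of $\fS_q$. So the multiplicity space of $L_{b'}$ is the reflection representation.

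The image of $R_{q\beta}\otimes\Z_p$ in $\mathrm{End}(L^{\star q})$, where $\beta$ is the weight of $b$, is a $\Z_p$-order. Let $e$ be a primitive idempotent in it belonging to $L_{b'}^{\mathbb F_p}$, and put $U:=eL^{\star q}$. The transpose of $e$ is conjugate to $e$, because the simple modules are self-dual. Hence $U\cong U^*$ as $\Z_p\fS_q$-modules. The idempotent $e$ kills $L_{b^{[q]}}$ by our assumption. It kills the constituents with $\gamma<\gamma(b')$, and it has rank one on $L_{b'}$. So $U$ is a lattice in the reflection representation.

Let $\mathsf Q\subset\mathsf P$ be the root and weight lattices of type $\mathsf A_{q-1}$ over $\Z_p$. Scale $U$ so that $U\subset\mathsf P$ and $U\not\subset p\mathsf P$. Applying reflections gives $\mathsf Q\subset U$. The dual lattice $U^\vee$ also lies between $\mathsf Q$ and $\mathsf P$, and $U^\vee\not\subset p\mathsf P$ because $q>2$. By Schur's lemma, $U^\vee$ is a scalar multiple of $U$, so $U^\vee=U$. Then $q=[\mathsf P:\mathsf Q]=[U:\mathsf Q]^2$ is a square, which is a contradiction.
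\end{proof}

\end{document}
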